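\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Self-calibrating tomography of a number-resolving detector\\
with an optimal number of coherent spin states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atom counters are calibrated with samples whose number distribution is itself unknown.
A joint fit of state and detector to Rabi oscillations has no unique solution.
We prove that, even for a known Poissonian source, Rabi probes require a worst-case number of shots that is exponential in the largest atom number $M$.
We then show that the collisional clock shift removes both obstacles, while keeping coherent spin states and single-level counting.
A randomized Ramsey sequence gives the state and the detector in closed form, including the detection efficiency, up to an unavoidable ambiguity set by the probability of an empty trap.
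A multi-pulse version reaches accuracy $\eps$ with $O(M^{3/2}\eps^{-2}\log M)$ shots from an uncalibrated source.
No protocol using coherent spin states from Poissonian sources scales better, even if the sources are perfectly known.
\end{abstract}

\maketitle

Entanglement-enhanced atom interferometry at the Heisenberg limit relies on a readout that resolves single atoms~\cite{Pezze}.
Fluorescence detectors have reached this resolution in mesoscopic ensembles~\cite{Hume} and have recently revealed Hong-Ou-Mandel interference of up to 12 atoms~\cite{Quensen}.
A model-free analysis of such data needs the positive-operator-valued measure (POVM) of the counter, which is the subject of quantum detector tomography (QDT)~\cite{Luis,Lundeen}.
With atoms, QDT faces a circular problem: the number distribution of the probe is usually measured with the detector under test.

Hetzel {\it et al.}~\cite{Hetzel} addressed this problem by fitting the state and the detector together to histograms recorded along a Rabi oscillation.
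They reported a reconstruction for up to about 20 atoms and POVM elements with negative Wigner functions.
Allemand {\it et al.}~\cite{Allemand} later found that the joint fit was not unique for their helium data, and they fixed the probe statistics instead.
They also pointed out that the detection efficiency is inaccessible to their tomography.
The poor conditioning of QDT with Poissonian probes is known from optics~\cite{Feito}.

General results on QDT do not cover this situation.
Sample-optimal tomography~\cite{Zambrano} and the precision bounds of Ref.~\cite{Das} assume known probe states.
Joint reconstructions of state and readout have been developed for systems of fixed dimension with a sufficiently rich set of known operations~\cite{Keith,Jayakumar,Xiao}.
Twin beams give the efficiency within a detector model~\cite{Worsley}, or the POVM with the help of a calibrated second detector~\cite{Brida}.

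In this Letter, we solve the joint reconstruction problem of Ref.~\cite{Hetzel} by adding one ingredient, a hold time in which the collisional clock shift acts.
We derive an exact inversion formula, a finite-sample guarantee for unknown sources, and a matching lower bound.
We also prove that some collisional phase is necessary for a polynomial cost.
Number-dependent shifts have been used before to resolve lattice occupations~\cite{Campbell}, to count photons~\cite{Guerlin} and to design number filters~\cite{Filters}.
Here they serve to separate an unknown source from an unknown detector.
Our results are analytical, and the proofs not given in the text are in the Supplemental Material.

We use the model of Ref.~\cite{Hetzel}.
The source puts $N$ atoms in level $b$ with probability $\rho_N$, and level $a$ is empty.
A homogeneous rotation produces a coherent spin state (CSS) in which each atom is in $a$ with probability $p_N$.
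The detector sees only level $a$ and reports $n$ with probability $V_{n,m}$ when $m$ atoms are present.
Its POVM is $\hat\Pi_n=\sum_m V_{n,m}|m\rangle\langle m|$, and
\be \label{model}
P(n)=\sum_N\rho_N\sum_m V_{n,m}\,B(m|N,p_N),
\ee
where $B(m|N,p)=\binom Nm p^m(1-p)^{N-m}$.
The task is to estimate $V_{n,m}$ for all $n$ and all $m\le M$ to within $\eps$, with failure probability at most $\delta$, from $S$ shots.
A protocol has to succeed for every detector that distinguishes atoms from vacuum in the weak sense
\be \label{class}
v_m\equiv V_{0,0}-V_{0,m}\ge 1/3\qquad(m\ge1).
\ee
This includes all detectors with $V_{m,m}\ge2/3$.
It also includes counters with efficiency $\eta$ and a Poissonian background of mean $d$, if $\eta e^{-d}\ge1/3$.
Throughout, $M\ge4$, $\eps\le1/30$ and $\delta<1/4$.

Consider first Rabi pulses alone, for which $p_N=p$ is independent of $N$.
With a Poissonian source of mean $\lambda$, the counter just described gives Poissonian histograms of mean $d+\eta\lambda p$.
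Only the product $\eta\lambda$ is measurable~\cite{Allemand}.
This ambiguity affects nonclassicality: we show that the Wigner function of $\hat\Pi_n$ is nonnegative whenever $\eta\le4d/(n+1)^2$.
For $d>0$, such histograms alone therefore cannot establish the negativity of any given $\hat\Pi_n$.
Further information is needed, such as the cutoff on $N$ imposed in Ref.~\cite{Hetzel}.

A second obstacle remains when the source is calibrated.
Suppose that the Poissonian mean is known exactly and that $\lambda$ and $p$ can be chosen adaptively in each shot.
For even $m\ge2$, estimating the single element $V_{m,m}$ still requires
\be \label{rabi}
S\ge\frac{3^{m}}{360\,\eps^2}\ln\frac1{4\delta}.
\ee
For $\eps=1/30$ and $\delta=0.05$, this is $1.4\times10^{10}$ shots at $m=20$ and $6\times10^{17}$ shots at $m=36$.

Collisions make $p_N$ depend on $N$.
In the two-mode approximation their Hamiltonian is~\cite{Li}
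\be \label{ham}
\hat H/\hbar=\gamma(\hat N-1)\hat J_z+\chi\hat J_z^2,
\ee
up to a function of $\hat N$.
Here $\hat J_z=(\hat a^\dag\hat a-\hat b^\dag\hat b)/2$, and the interaction constants give $\gamma=(g_{aa}-g_{bb})/2$ and $\chi=(g_{aa}+g_{bb})/2-g_{ab}$.
We assume $\gamma\neq0$.
For $\chi=0$, a hold of duration $T$ together with a microwave phase jump applies the rotation
\be \label{hold}
e^{-ix_N\hat J_z},\qquad x_N=\varphi+N\alpha,
\ee
with $\alpha=\gamma T$ and adjustable $\varphi$.
For $\chi\ne0$, an asymmetric spin echo produces exactly the same rotation.
The state reaching the detector is thus a CSS for every $N$.
We denote by $A$ the sum of $|\alpha|$ over the holds in one shot.

A hold between two opposite $\pi/2$ pulses gives $p_N=\sin^2(x_N/2)$.
Fix a target number $N$ and an angle $\theta$.
In each shot, draw $\alpha$ uniformly modulo $2\pi$ and set $\varphi=\theta-N\alpha$.
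The target component always has $x_N=\theta$.
Any other component has $x_{N'}=\theta+(N'-N)\alpha$, which is uniformly distributed for every $\theta$.
These components therefore cancel when we subtract the histogram at $\theta=0$ from the one at $\theta$.
With $p=\sin^2(\theta/2)$, the difference is exactly
\be \label{lockin}
D_N(n|p)=\rho_N\sum_{m}B(m|N,p)\,(V_{n,m}-V_{n,0}).
\ee

Equation~(\ref{lockin}) can be inverted in closed form.
The column $V_{n,0}$ is the histogram without pulses.
The slope $s_N=-N^{-1}\partial_pD_N(0|p)|_{p=0}$ equals $\rho_Nv_1$, and the unknown factor $v_1$ is the same for all $N\ge1$.
For every populated $N\geq1$ we can thus compute
\be \label{inverse}
\tilde\rho_N=\frac{s_N}{\sum_{N'\ge1}s_{N'}},\qquad
\tilde V_{n,N}=V_{n,0}+\frac{D_N(n|1)}{\tilde\rho_N}.
\ee
Substituting Eq.~(\ref{lockin}) shows that, with $\tau=\rho_0$,
\be \label{gauge}
\tilde\rho_N=\frac{\rho_N}{1-\tau},\qquad
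\tilde V_{n,m}=(1-\tau)V_{n,m}+\tau V_{n,0}.
\ee
The data hence fix the detector, including its efficiency, to within $\rho_0$.
No form of the source statistics has been assumed.

The remaining ambiguity is unavoidable.
The pair $(\tilde\rho,\tilde V)$, with $\tilde\rho_0=0$, has the same vacuum column and the same products $\rho_N(V_{n,m}-V_{n,0})$ for $N\ge1$ as $(\rho,V)$.
Both pairs thus give identical counts after any number-conserving operation.
In physical terms, an empty trap looks like a shot in which the detector was blind.
A similar one-parameter freedom appears in Ref.~\cite{Jayakumar}.
Here it is very small, with $\rho_0=e^{-34}$ for a Poissonian source with the mean atom number of Ref.~\cite{Hetzel}.
It can also be bounded from the data, since $\rho_0\le P(0)/V_{0,0}$ after a $\pi$ pulse.

We now turn to finite statistics.
To cover all atom numbers, we use source settings $k=1,\dots,\lceil2\sqrt M\rceil$ with unknown distributions $\rho^{(k)}$.
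We require two properties.
(i)~For each $1\le N\le M$, some setting with $\sqrt N/2\le k\le2\sqrt N$ has $\rho^{(k)}_N\ge r\equiv c/\sqrt M$.
The constant $c\le1$ is given, but we need not know which setting it is.
(ii)~For one designated setting $k_0$, the probability $\tau$ that $N=0$ or $N>M$ is at most $1/2$.
From here on, $\tilde V$ and $\tilde\rho$ denote Eq.~(\ref{gauge}) with this $\tau$.
For example, weak loading pulses of equally spaced durations give Poissonian distributions with means $\kappa k^2$.
They satisfy (i) for any unknown $\kappa\in[1/2,2]$, and $\tau$ is then exponentially small in $M$.

The Ramsey sequence interrogates one value of $N$ at a time.
To interrogate all values together, we draw both $\varphi$ and $\alpha$ at random, which makes the phases $x_N$ pairwise independent.
A composite pulse turns the sinusoidal fringe into a nearly square one, and correlating the outcome with $x_N$ then extracts $D_N$.
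The same use of pairwise independence underlies sketching algorithms~\cite{Charikar}.
Finally, we replace the slope in Eq.~(\ref{inverse}) by a recursion whose errors do not grow with $N$.

Our main result is that, for every detector obeying Eq.~(\ref{class}) and all sources obeying (i) and (ii),
\be \label{upper}
S\le \frac{C}{c^2}\,\frac{M^{3/2}}{\eps^2}\ln\frac M\delta
\ee
shots suffice to obtain estimates $\check V$ and $\check\rho$ with
\be \label{accuracy}
|\check V_{n,m}-\tilde V_{n,m}|\le\eps,\quad
|\check\rho^{(k)}_N-\tilde\rho^{(k)}_N|\le\eps\big(\rho^{(k)}_N+r\big).
\ee
With probability at least $1-\delta$, these hold together for all $n$ and $k$, all $m\le M$ and all $1\le N\le M$.
In particular, $|\check V_{n,m}-V_{n,m}|\le\eps+\tau$.
The constant $C$ is universal, and the estimates are explicit formulas that need no numerical optimization.
For fixed $c$, each shot uses $O(\log(M/\eps))$ pulses and a phase $A$ of the same order.

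The exponent $3/2$ is optimal.
Allow a protocol to use Poissonian sources with exactly known, adjustable means and an {\it arbitrary} function $p_N$ in each shot, chosen randomly or adaptively.
It still needs
\be \label{lower}
S\ge c_1\frac{M^{3/2}}{\eps^2}\ln\frac1{4\delta},
\ee
with a universal $c_1>0$.
For large $M$, $\delta\le1/M$ and $\eps\ge2\tau$, Eqs.~(\ref{upper}) and (\ref{lower}) agree up to a constant.
Not knowing the source therefore costs at most a constant factor.

The collisional phase cannot be made arbitrarily small.
For known Poissonian sources and any sequences of pulses and holds with total phase at most $A$, we find
\be \label{phase}
S\ge c_2\frac{3^K}{\eps^2}\ln\frac1{4\delta},\qquad
K=\Big\lfloor\min\Big\{\frac M2,\frac1{260A}\Big\}\Big\rfloor,
\ee
for $K\ge1$ and a universal $c_2>0$.
A polynomial cost thus requires $A$ to be at least of order $1/\log M$.
Conversely, the two-pulse Ramsey sequence has $A\le2\pi$ and already achieves Eq.~(\ref{accuracy}) with $O(M^3\eps^{-2}\ln(M/\delta))$ shots.
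For the task quoted below Eq.~(\ref{rabi}), with the same known source, it needs at most $1.3\times10^6$ shots at $m=20$ and $2.3\times10^6$ at $m=36$.
This is a gain of four and eleven orders of magnitude over every Rabi protocol.

The reconstruction also certifies Wigner negativity with an uncalibrated source.
We use a Fock-diagonal witness, in the spirit of Ref.~\cite{Chabaud}.
The Wigner function of $|m\rangle$ is $(-1)^me^{-R^2}L_m(2R^2)/\pi$, where $R$ is the phase-space radius and $L_m$ a Laguerre polynomial.
That of $5|0\rangle\langle0|-2|1\rangle\langle1|+|2\rangle\langle2|$ is therefore $2(R^2-2)^2e^{-R^2}/\pi\ge0$.
By the overlap formula, a Wigner-nonnegative $\hat\Pi_n$ satisfies
\be
\mathcal W_n=5V_{n,0}-2V_{n,1}+V_{n,2}\ge0 .
\ee
Our protocol estimates $(1-\tau)\mathcal W_n+4\tau V_{n,0}$ to within $8\eps$.
An estimate below $-8\eps$ hence proves negativity with confidence $1-\delta$, without knowledge of $\tau$.
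A lossless counter with the background $d=0.27$ of Ref.~\cite{Hetzel} has $\mathcal W_1=(5d-2)e^{-d}\approx-0.50$, so the test applies at that noise level.

These guarantees have a price.
They assume known rotations and a known shift $\gamma$, and the atoms must stay coherent and trapped during holds lasting of order $1/|\gamma|$ or longer.
Equation~(\ref{accuracy}) remains valid if imperfections change the distribution of $m$ by a sufficiently small multiple of $\eps r$ in total variation.
This is demanding for levels with inelastic collisions, such as $F=2$ of $^{87}$Rb, and we do not claim that an existing apparatus meets it.
The constants $C$, $c_1$ and $c_2$ have not been optimized.
The lower bounds are worst-case statements over Eq.~(\ref{class}), and a detector known to follow a few-parameter model can be calibrated faster.

To conclude, the collisional clock shift makes the joint reconstruction of an atomic source and a number-resolving detector unique, apart from the probability of an empty trap.
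It lowers the cost from exponential in $M$ to $M^{3/2}\log M$, which is optimal for coherent spin states from Poissonian sources.
The detection efficiency and the Wigner negativity of the counter can then be obtained from its own counts.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Self-calibrating tomography of a number-resolving detector with an optimal number of coherent spin states (Supplemental Material)}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We first construct the protocol and prove Eqs.~(\ref{upper}) and (\ref{accuracy}).
We then prove the lower bounds (\ref{rabi}), (\ref{lower}) and (\ref{phase}), and finally the statement on Wigner functions.
The inequalities of Hoeffding, Bernstein and McDiarmid are used in their standard forms~\cite{BLM}.
We write $\pi_\lambda(N)=e^{-\lambda}\lambda^N/N!$.
For $N\ge1$, Stirling's formula gives $\pi_\lambda(N)\le\pi_N(N)\le(2\pi N)^{-1/2}$ and $\pi_N(N)\ge1/(e\sqrt N)$.

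\section{Joint reconstruction of source and detector}

\subsection{Pulse sequences}

For $\chi\neq0$, apply a hold $T_1$, a $\pi$ pulse, a hold $T_2$ and the inverse $\pi$ pulse.
By Eq.~(\ref{ham}), the result is
\be
\exp\big[-i\chi(T_1+T_2)\hat J_z^2-i\gamma(T_1-T_2)(N-1)\hat J_z\big].
\ee
At fixed $N$, the eigenvalues of $\hat J_z^2$ differ by integers.
The first term is therefore a global phase if $\chi(T_1+T_2)$ is a multiple of $2\pi$.
Choose the multiple so that $|\gamma|(T_1+T_2)\ge\pi$.
Then $\alpha=\gamma(T_1-T_2)$ covers $[-\pi,\pi]$, and Eq.~(\ref{hold}) follows after absorbing $-\alpha$ into $\varphi$.

Any trigonometric polynomial $0\le f(x)\le1$ of degree at most $L$ is the transfer probability of $L+1$ fixed rotations separated by $L$ holds of angle $x$.
This is the Shinnar--Le Roux construction~\cite{SLR}, which we recall.
By the Fej\'er--Riesz theorem, there is a two-component polynomial $\psi(z)=\sum_{l=0}^L\psi_lz^l$ whose components $a$ and $b$ have squared moduli $f$ and $1-f$ at $z=e^{-ix}$.
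Since $\|\psi\|=1$ on the unit circle, $\psi_0$ and $\psi_L$ are orthogonal for $L\ge1$.
A rotation aligns $\psi_L$ with $a$ and $\psi_0$ with $b$.
The rotated vector is $\mathrm{diag}(z,1)$ times a unit vector of degree at most $L-1$, and $\mathrm{diag}(z,1)$ is a hold up to a phase.
Induction on $L$ gives the sequence.

We use $f=p\,g$, where $0<p\le1$, $L$ is odd and
\be
g(x)=\sum_{l>L/2}B\big(l\,|\,L,\sin^2(x/2)\big).
\ee
Let $I_0$ and $I_1$ be the arcs $|x|\le\pi/3$ and $|x-\pi|\le\pi/3$, modulo $2\pi$.
We have $\sin^2(x/2)\le1/4$ on $I_0$ and $\sin^2(x/2)\ge3/4$ on $I_1$.
Hoeffding's inequality gives $g\le e^{-L/8}$ on $I_0$ and $g\ge1-e^{-L/8}$ on $I_1$.

\subsection{Separation of the atom numbers}

Let $\beta$ be a sufficiently small universal multiple of $\eps$.
Choose the smallest odd $L$ with $2Me^{-L/8}\le\beta r/2$, so that $A\le2\pi L=O(\log[M/(c\eps)])$.
In each shot, draw $\varphi$ and $\alpha$ independently and uniformly modulo $2\pi$, and use them in all $L$ holds.
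Then $p_N=p\,g(x_N)$.
The phase $x_N$ is uniform and independent of $\alpha$, and $x_{N'}=x_N+(N'-N)\alpha$.
Hence $x_N$ and $x_{N'}$ are independent for every $N'\ne N$, including $N'>M$.

Define $w(x)=3$ on $I_1$, $w(x)=-3$ on $I_0$ and $w(x)=0$ elsewhere.
For uniform $x$ we have $\E w=0$, $\E|w|=2$ and $\E w^2=6$.
Let $\check D_N(n|p)$ be the sample mean of $w(x_N)\mathbf 1_n$ over $S_0$ shots, where $\mathbf 1_n$ indicates the outcome $n$.
By independence, the components $N'\neq N$ contribute nothing to its expectation.
For the component $N$, each arc has probability $1/3$, and $B(\cdot|N,p')$ and $B(\cdot|N,p'')$ differ by at most $N|p'-p''|$ in total variation.
Therefore
\be \label{bias}
\big|\E\check D_N(n|p)-D_N(n|p)\big|\le2N\rho_Ne^{-L/8}\le\rho_N\beta r/2\qquad(N\le M).
\ee

Regarded as a vector indexed by $n$, each sample has Euclidean norm at most 3.
The distance of the sample mean from its expectation thus has mean at most $3/\sqrt{S_0}$, and one shot changes it by at most $6/S_0$.
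By McDiarmid's inequality, this distance exceeds $3\big(1+\sqrt{2\ln(1/\delta')}\big)/\sqrt{S_0}$ with probability at most $\delta'$.

For every source setting $k$ we take two runs, one with $p=1$ and one with $p=p^{(k)}\equiv1/(4k^2)$.
We choose $S_0=O(\beta^{-2}r^{-2}\ln(M/\delta))$ and take a union bound over the runs and over $N$.
Except with probability $\delta/3$,
\be \label{event}
\big|\check D^{(k)}_N(n|p)-D^{(k)}_N(n|p)\big|\le\beta r
\ee
for all $n$, all $k$, all $1\le N\le M$ and both values of $p$.
One more run of $S_0$ shots without pulses gives $|\check V_{n,0}-V_{n,0}|\le\beta$ for all $n$, except with probability $\delta/3$.
We assume both events from now on.

\subsection{Stable recursion}

Let $X^{(k)}_N=-D^{(k)}_N(0|1)=\rho_N^{(k)}v_N$.
For each $N$, select the setting in $[\sqrt N/2,2\sqrt N]$ with the largest estimate $\check X_N^{(k)}$.
We omit the index $k$ for the selected setting.
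Property (i) and Eqs.~(\ref{class}) and (\ref{event}) give, for $\beta\le1/24$,
\be \label{Xlow}
\rho_N\ge X_N\ge r/3-2\beta r\ge r/4 .
\ee
Put $p=p^{(k)}$ and $B_m=B(m|N,p)$.
Since $1/16\le Np\le1$, we have $(1-p)^{N-1}\ge1/e$, and so
\be \label{B1}
B_1\ge Np/e>1/44,\qquad \sum_{m\ge1}B_m\le Np\le eB_1 .
\ee
For $N\ge2$, define
\be \label{Zlow}
Z_N=-D_N(0|p)-B_NX_N=\rho_N\sum_{m=1}^{N-1}B_mv_m\ge r/528 .
\ee
The unknown $\rho_N$ cancels in $X_N/Z_N$.
The ratios $u_N=v_N/v_1\in[1/3,3]$ therefore obey
\be \label{rec}
u_1=1,\qquad u_N=\frac{X_N}{Z_N}\sum_{m=1}^{N-1}B_mu_m .
\ee
We define $\check u_N$ by the same recursion, with $D$ replaced by $\check D$.

The errors of $\check X_N$ and $\check Z_N$ are at most $\beta r$ and $2\beta r$.
By Eqs.~(\ref{Xlow}) and (\ref{Zlow}), $\check X_N/\check Z_N=(1+e_N)X_N/Z_N$ with $|e_N|\le\beta'$, where $\beta'$ is a universal multiple of $\beta$.
We take $\beta$ small enough that $\beta'\le1/72$.
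Dividing the two recursions gives
\be
\frac{\check u_N}{u_N}=(1+e_N)\sum_{m=1}^{N-1}\omega_m\frac{\check u_m}{u_m},\qquad
\omega_m=\frac{B_mv_m}{\sum_{l=1}^{N-1}B_lv_l}.
\ee
By Eqs.~(\ref{class}) and (\ref{B1}), the error-free term $m=1$ has weight $\omega_1\ge1/(3e)>1/9$.
If all earlier relative errors are at most $18\beta'$, the next one is at most $\beta'+(1+\beta')(8/9)18\beta'\le18\beta'$.
By induction,
\be \label{stable}
|\check u_N/u_N-1|\le18\beta',\qquad \check u_N\ge1/4\qquad(1\le N\le M).
\ee

\subsection{Normalization and error bounds}

One overall scale remains to be fixed.
We take new shots with source $k_0$ and $p=1$, and let $\check Y$ be the sample mean of
\be
Y=-\mathbf 1_0\sum_{N=1}^M\frac{w(x_N)}{\check u_N}.
\ee
Conditioned on the earlier data, Eqs.~(\ref{bias}) and (\ref{stable}) give
\be
\E Y=v_1\sum_{N=1}^M\rho_N^{(k_0)}\frac{u_N}{\check u_N}+O(\beta)=(1-\tau)v_1+O(\beta).
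\ee
Pairwise independence gives $\E Y^2\le\sum_N6/\check u_N^2\le96M$, and we also have $|Y|\le12M$.
By Bernstein's inequality, $O(M\beta^{-2}\ln(1/\delta))$ shots ensure $|\check Y-\E Y|\le\beta$, except with probability $\delta/3$.
Since $(1-\tau)v_1\ge1/6$, it follows that $\check Y\check u_N=(1-\tau)v_N[1+O(\beta)]$ for all $1\le N\le M$.

The final estimates are
\be
\check V_{n,N}=\check V_{n,0}+\check Y\check u_N\,\frac{\check D_N(n|1)}{\check X_N},\qquad
\check\rho_N^{(k)}=\frac{\check X_N^{(k)}}{\check Y\check u_N}.
\ee
By Eqs.~(\ref{event}) and (\ref{Xlow}), $\check D_N(n|1)/\check X_N=(V_{n,N}-V_{n,0})/v_N+O(\beta)$.
Hence $\check V_{n,N}=\tilde V_{n,N}+O(\beta)$.
In the same way, $\check\rho^{(k)}_N=\rho_N^{(k)}/(1-\tau)+O(\beta)(\rho_N^{(k)}+r)$.
All implied constants are universal, so a small enough ratio $\beta/\eps$ gives Eq.~(\ref{accuracy}).
The total number of shots is $(2\lceil2\sqrt M\rceil+1)S_0+O(M\beta^{-2}\ln(1/\delta))$.
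With $r=c/\sqrt M$, this proves Eq.~(\ref{upper}).

Suppose now that imperfections change the distribution of $m$ by at most $\nu$ in total variation, for every choice of the controls, and that the shots remain independent.
The expectations of $\check V_{n,0}$, $\check D_N$ and $Y$ shift by at most $\nu$, $2\nu$ and $\sqrt{96M}\,\nu$, respectively.
The concentration bounds are unchanged.
For $\nu\le\beta r$, the proof therefore holds with different constants.

\subsection{Poissonian sources and the two-pulse sequence}

Let $\rho^{(k)}$ be Poissonian with mean $\lambda=\kappa k^2$, where $\kappa\in[1/2,2]$.
The setting $k=\lceil\sqrt{N/\kappa}\,\rceil$ lies in $[\sqrt N/2,2\sqrt N]$ and has $0\le\lambda-N\le2\sqrt{\kappa N}+\kappa\le5\sqrt N$.
Since $\pi_\lambda(N)\ge\pi_N(N)e^{-(\lambda-N)^2/2N}$ for $\lambda\ge N$, property (i) holds with a universal $c$.
The setting $k_0=\lfloor\sqrt M/2\rfloor$ has a mean between $M/32$ and $M/2$.
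By the Chernoff bound, $\tau$ is exponentially small in $M$, so (ii) holds for large $M$.

With two pulses, we measure Eq.~(\ref{lockin}) separately for each $k$ and $N$.
Equation~(\ref{event}) then costs $O(M^{5/2}\eps^{-2}\ln(M/\delta))$ shots at fixed $c$.
We also measure each $X_N^{(k_0)}$ to within $\beta/M$ and set $\check Y=\sum_N\check X_N^{(k_0)}/\check u_N$, which costs $O(M^3\eps^{-2}\ln(M/\delta))$ shots.
The rest of the proof is the same.

If $\rho_m$ is known, one can use $V_{m,m}=V_{m,0}+D_m(m|1)/\rho_m$ directly.
This involves three histograms.
By Hoeffding's inequality, $(1+2\rho_m^{-2})\ln(2/\delta)/(2\eps^2)$ shots for each are enough.
The values $\pi_{20}(20)\approx0.0888$ and $\pi_{36}(36)\approx0.0663$ give the numbers in the main text.

\section{Lower bounds on the number of shots}

\subsection{Reduction to two detectors}

Fix two outcomes $n_1\ne n_2$ and a sequence $h_m$ with $|h_m|\le3\eps\le0.1$, such that $|h_m|=3\eps$ for some $m\le M$.
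Define
\be
V^h_{n,m}=0.7\,\delta_{n,m}+(0.15+h_m)\,\delta_{n,n_1}+(0.15-h_m)\,\delta_{n,n_2},
\ee
and let $V^0$ be the same matrix with $h=0$.
Both detectors count correctly with probability at least $70\%$, so both obey Eq.~(\ref{class}).

In a given shot, the number of atoms at the detector has the distribution $q(m)=\sum_N\pi_\lambda(N)B(m|N,p_N)$.
Write $\langle h\rangle=\sum_mq(m)h_m$.
The two outcome distributions differ only at $n_1$ and $n_2$, by $\pm\langle h\rangle$, and these outcomes have probability at least $0.05$.
The relative entropy is bounded by the $\chi^2$ divergence, and hence by $40\langle h\rangle^2$.
By the chain rule, the relative entropy $\mathcal K$ of the complete records is at most $40\,\E_0\sum_{\rm shots}\langle h\rangle^2$.
Here $\E_0$ averages over the random or adaptive choices made when the detector is $V^0$.

A successful protocol distinguishes $V^0$ from $V^h$ with both error probabilities at most $\delta$.
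The Bretagnolle--Huber inequality states that their sum is at least $e^{-\mathcal K}/2$~\cite{Tsybakov}.
Thus
\be \label{test}
40\,\E_0\sum_{\rm shots}\langle h\rangle^2\ge\ln\frac1{4\delta}.
\ee

\subsection{Rabi pulses}

For $1\le K\le M/2$, let $\ell_m=\binom mK(-1/2)^{m-K}$, which vanishes for $m<K$.
For $m\ge K$, the ratio $|\ell_{m+1}/\ell_m|$ equals $(m+1)/[2(m+1-K)]$.
The maximum of $|\ell_m|$ is therefore
\be
H=|\ell_{2K}|=2^{-K}\binom{2K}K\ge\frac{2^K}{2\sqrt K}.
\ee
We choose $h_m=3\eps\ell_m/H$ and $n_1=2K$.
If $p_N=p$, then $q=\pi_{\lambda p}$ and
\be
0\le\langle\ell\rangle=e^{-3\lambda p/2}\frac{(\lambda p)^K}{K!}=\Big(\frac23\Big)^K\pi_{3\lambda p/2}(K)\le\frac{(2/3)^K}{\sqrt{2\pi K}}.
\ee
Hence $|\langle h\rangle|\le3\eps\,3^{-K}$ in every shot.
Equation~(\ref{test}) gives Eq.~(\ref{rabi}) with $m=2K$.

\subsection{Arbitrary coherent spin states}

Let $\Delta^2q(j)=q(j-1)-2q(j)+q(j+1)$.
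In this subsection, $C$ denotes universal constants.
We first show that, for every $p$,
\be \label{second}
|\Delta^2B(j|N,p)|\le Cs^{-3/2},\qquad s=\min\{j,N-j\}\ge1 .
\ee
Put $\sigma^2=Np(1-p)$.
The characteristic function of the binomial distribution has modulus at most $e^{-2\sigma^2\sin^2(t/2)}$.
Fourier inversion gives
\be
|\Delta^2B(j|N,p)|\le\frac1{2\pi}\int_{-\pi}^\pi t^2e^{-2\sigma^2t^2/\pi^2}\,dt\le C\sigma^{-3},
\ee
which proves Eq.~(\ref{second}) if $\sigma^2\ge s/8$.
Otherwise, we may assume $p\le1/2$ by the symmetry $m\to N-m$.
Then $Np\le2\sigma^2<s/4$.
Markov's inequality for $2^m$ gives $|\Delta^2B|\le2\Pr(m\ge s-1)\le4(e^{1/4}/2)^s$, which is also at most $Cs^{-3/2}$.

Now let $M/2\le j\le M$.
Components with $N<j-1$ do not contribute to $\Delta^2q(j)$.
The others have $\pi_\lambda(N)\le C/\sqrt M$.
We use $|\Delta^2B|\le2$ for $N=j-1$ and $N=j$.
For $N>j$ we use Eq.~(\ref{second}) with $s^{-3/2}\le j^{-3/2}+(N-j)^{-3/2}$.
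For any function $p_N$, this gives
\be
|\Delta^2q(j)|\le Cj^{-3/2}+\frac C{\sqrt M}\Big(4+\sum_{i\ge1}i^{-3/2}\Big)\le\frac C{\sqrt M}.
\ee
Since $\sum_j|\Delta^2q(j)|\le4$, every shot satisfies
\be
\sum_{M/2\le j\le M}|\Delta^2q(j)|^2\le \frac{C}{\sqrt M}.
\ee

For each such $j$, take $h_m=(3\eps/2)(\delta_{m,j-1}-2\delta_{m,j}+\delta_{m,j+1})$, so that $\langle h\rangle=(3\eps/2)\Delta^2q(j)$.
There are at least $M/2$ values of $j$, and the average $\E_0$ is the same for all of them.
Summing Eq.~(\ref{test}) over $j$ yields $C\eps^2S/\sqrt M\ge(M/2)\ln[1/(4\delta)]$.
This is Eq.~(\ref{lower}).

\subsection{Limited collisional phase}

We return to $h=3\eps\ell/H$, with $K$ as in Eq.~(\ref{phase}).
We will show that every allowed shot has
\be \label{claim}
|\langle\ell\rangle|\le20\,(1.02)^K .
\ee
It follows that $\langle h\rangle^2\le(120\eps)^2K(0.51)^{2K}$.
Since $(0.51)^2<1/3$, this is at most a constant times $\eps^23^{-K}$, and Eq.~(\ref{test}) gives Eq.~(\ref{phase}).

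With $t_N=3p_N/2-1$, the binomial theorem gives
\be
\langle\ell\rangle=\sum_{N\ge K}\pi_\lambda(N)G_N,\qquad G_N=\binom NKp_N^K(-t_N)^{N-K}.
\ee
We use $\binom NKs^{N-K}(1-s)^K\le1$ for $0\le s\le1$.
If $p_N=0$, then $G_N=0$.
If $0<p_N\le4/5$, the choice $s=|t_N|$ gives $|G_N|\le[p_N/(1-|t_N|)]^K\le1$.
If $p_N>4/5$ and $N>5K$, then $|t_N|\le1/2$, and $s=4/5$ gives $|G_N|\le5^K(5/8)^{4K}\le1$.
It remains to bound
\be
\Sigma=\sum_{N=K}^{5K}\pi_\lambda(N)G_N
\ee
when $p_{N_*}>4/5$ for some $N_*$ in this range.
In that case the terms alternate in sign, and we evaluate their cancellation by a contour integral.

The single-atom propagator $U(N)$ is a product of fixed unitaries and factors $e^{-i(\varphi_l+N\alpha_l)\sigma_z/2}$ with $\sum_l|\alpha_l|\le A$.
It extends to an entire function $U(z)$.
Expanding each factor about $N_*$ gives $\|U(z)-U(N_*)\|\le e^{A|z-N_*|/2}-1$.
The entire function $p(z)=U_{ab}(z)\overline{U_{ab}(\bar z)}$ equals $p_N$ at $z=N$ and satisfies $|p(z)-p_{N_*}|\le e^{A|z-N_*|}-1$.

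Put $z=K+\zeta$, where $\zeta=x+iy$ lies in the rectangle $-1/2\le x\le4K+1/2$, $|y|\le K$.
There $|z-N_*|\le5K$, and $AK\le1/260$ implies $|p(z)-p_{N_*}|\le0.02$.
Since $1/5<t_{N_*}\le1/2$, the functions $p(z)$ and $t(z)=3p(z)/2-1$ obey
\be
|p|\le1.02,\qquad0.17\le|t|\le0.53,\qquad|\arg t|\le0.16 .
\ee
The power $t^\zeta$ is thus analytic on the rectangle.
The residue theorem, applied to its boundary, gives
\be
\Sigma=\frac1{2i}\oint\frac{e^{-\lambda}\lambda^{K+\zeta}\,p(K+\zeta)^K\,t(K+\zeta)^\zeta}{K!\,\Gamma(1+\zeta)\,\sin\pi\zeta}\,d\zeta .
\ee
We need three estimates.
First, $e^{-\lambda}\lambda^{K+x}\le\int_\lambda^\infty u^{K+x}e^{-u}du\le\Gamma(K+x+1)$.
Second, $|\Gamma(1+\zeta)|\ge\Gamma(1+x)/\sqrt{\cosh\pi y}$ for $x\ge-1/2$~\cite{DLMF}.
Third, $|\sin\pi\zeta|$ equals $\cosh\pi y$ on the vertical sides and is at least $\sinh\pi K$ on the horizontal ones.
This gives $\sqrt{\cosh\pi y}/|\sin\pi\zeta|\le1.42\,e^{-\pi|y|/2}$ on the whole boundary.
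Together,
\be
|\Sigma|\le0.71\,(1.02)^K\oint Q\,e^{-1.4|y|}\,|d\zeta|,\qquad Q=\binom{K+x}K|t|^x .
\ee
For $0<s<1$ and $x>-1$, the series $\sum_{l\ge0}\binom{l+x}l(1-s)^l=s^{-x-1}$ has positive terms.
Hence $Q\le(1-s)^{-K}s^{-1}(|t|/s)^x$.

On the left side, $\binom{K-1/2}K\le1$ gives $Q\le2.5$.
On the right side, $s=4/5$ gives $Q\le1.25\,[5(0.6625)^4]^K\le1.25$.
On each of these sides, $\int e^{-1.4|y|}dy\le1.43$.
On the horizontal sides, $s=0.53$ gives $Q\le3.4\,(0.47)^{-K}$.
These two sides thus contribute at most $6.8\,(4K+1)(0.53)^K\le18.1$ to the integral.
Altogether,
\be
|\Sigma|\le0.71\,(3.75\times1.43+18.1)\,(1.02)^K\le17\,(1.02)^K .
\ee
The terms with $N>5K$ add at most 1, which proves Eq.~(\ref{claim}).

\section{Wigner functions compatible with Rabi data}

Loss combined with dark counts is known to remove the Wigner negativity of on-off detectors~\cite{Rahimi}.
Here we treat the number-resolving counter with efficiency $\eta>0$ and background $d>0$, defined by
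\be
\sum_ns^nV_{n,m}=e^{-d(1-s)}(1-\eta+\eta s)^m .
\ee
Set $\mu=\eta/(2-\eta)$ and $\xi=(1+\mu)R^2$.
Let $W_n$ be the Wigner function of $\hat\Pi_n$.
The generating function $\sum_jt^jL_j(\xi)=(1-t)^{-1}e^{-\xi t/(1-t)}$ gives
\be
\sum_ns^nW_n=\frac{e^{-d(1-s)-\mu R^2}}{\pi(2-\eta)}\,\frac{e^{\xi\mu s/(1+\mu s)}}{1+\mu s},\qquad
W_n=\frac{e^{-d-\mu R^2}}{\pi(2-\eta)}\sum_{j=0}^n\frac{d^{\,n-j}(-\mu)^j}{(n-j)!}L_j(\xi).
\ee
In the last sum, the coefficient of $\xi^i/i!$ is
\be
\sum_{j=i}^n(-1)^{j-i}\binom ji\frac{\mu^jd^{\,n-j}}{(n-j)!}.
\ee
This sum alternates and starts with a positive term.
The ratio of successive magnitudes is at most $(j+1)(n-j)\mu/d\le(n+1)^2\mu/(4d)$.
Since $\mu\le\eta$, the ratio is at most 1 when $\eta\le4d/(n+1)^2$.
All coefficients are then nonnegative, and $W_n\ge0$ everywhere.
With a source of mean $\lambda/\eta$, this counter gives the same Rabi histograms as the lossless counter with a source of mean $\lambda$.

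\end{document}
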